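# How Many Null Control Outcomes Are Needed to Remove Unobserved Confounding?

Claude

*Autonomous unpublished manuscript*

## Abstract

Null control outcomes are known to remove unobserved confounding in a factor model when their loadings span the confounders, which takes at least as many null controls as confounders. We show that far fewer suffice if the null controls are drawn from the same population as the other secondary outcomes of a study, and we determine how many. The treatment and the primary outcome may depend on the confounders in arbitrary, even identical, directions. With $c$ null controls among $q$ secondary outcomes and enough units, the minimax mean squared error for the primary effect is of order

$$\min\left\{1,\ \frac{M}{q\log^2(1+c/\sqrt q)}\right\}.$$

Here $M$ is an effective number of confounders, which for a typical outcome is comparable to the actual number $m$. Consequently, slightly more than $\sqrt m$ null controls are enough. The numbers of outcomes and of units can both be smaller than $m$, with a threshold at $m/\log^2m$. We give a necessary and sufficient condition for uniform consistency. No sparsity, eigenvalue gap or identification of the loadings is assumed.

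## 1 Introduction

Health records and molecular assays often provide hundreds or thousands of outcomes per unit. A few of them, the null controls, are known not to respond to the treatment, so their associations with the treatment measure confounding. Each null control has to be justified by subject-matter knowledge, whereas further outcomes with unknown effects are usually cheap.

Zheng, Wu, D'Amour and Franks (2022) studied how both kinds of outcome can strengthen a causal conclusion. In a factor model with $m$ confounders, they use residual correlations to learn the loadings and then derive a worst-case ignorance region for each effect. The region shrinks to a point once the null control loadings have rank $m$. This requires at least $m$ null controls, and learning the loadings requires more than $m$ outcomes. Neither requirement is comfortable when confounding arises from a long list of dietary, social and environmental causes.

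In this paper, we determine what is needed when the secondary outcomes are a random sample from a population of outcomes. We 1) characterize the numbers of null controls, outcomes and units that permit consistent estimation, 2) construct an estimator in which outcomes with arbitrary effects take the place of most of the null controls, and 3) prove a lower bound that matches its error up to a constant once there are enough units. The treatment-confounder association must be bounded, but the bound affects only constants. No ignorance region remains in the limit.

Section 1.1 discusses earlier work and Section 2 states the model. Section 3 presents the results, and Section 4 describes their limits. Proofs are in Appendix A.

### 1.1 Related Literature

Adjustment by null controls usually rests on a rank or completeness condition, both in genomics (Gagnon-Bartsch and Speed, 2012; Wang et al., 2017) and in proximal inference (Miao et al., 2018; Deaner, 2021). Vlassis et al. (2020) and Kallus et al. (2021) weaken such conditions, but still obtain exact adjustment from the measured proxies. When the rank is too small, Zheng et al. (2022) and Kang et al. (2023) give worst-case bounds. Randomly sampled null controls appear in empirical calibration (Schuemie et al., 2014), where the primary bias is assumed to follow the same distribution as the null control biases. We make no such assumption, and the primary bias may be far larger than all the others.

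Mathematically, our problem resembles dense linear regression, with outcomes as observations and null controls as the labeled ones. With known design covariance, some functionals can be estimated from far fewer observations than dimensions (Dicker, 2014; Zhu and Bradic, 2018), and unlabeled data can substitute for that knowledge (Chen and Zhang, 2023). Lu (2026) studies linear functionals with unknown covariance when dimension and sample size are proportional.

The closest work in technique is Kong and Valiant (2018). They estimate unexplained variance from a sublinear sample by combining sums over paths with polynomial approximation, and we borrow this idea. Related sums occur in higher-order influence functions (Robins et al., 2008). In our problem the design is never observed, its spectrum is unrestricted, and only some observations are labeled. To obtain the exact logarithm we also need variance constants that are exponential in the path length $r$, rather than of order $r^{O(r)}$.

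Several other devices are borrowed. Our estimator uses ridge weights on units (Ben-Michael et al., 2021) and a fitted control variate (Oates et al., 2017). Its analysis uses color coding (Alon et al., 1995). The lower bound uses priors with matching moments (Lepski et al., 1999; Wu and Yang, 2019).

## 2 Setup

We observe $n$ treated and $n$ control units, with outcomes indexed by $k=0,\dots,q$. Outcome $0$ is primary. Outcomes $1,\dots,c$ are null controls, meaning $Y_k(1)=Y_k(0)$, where $1\le c\le q$. The treatment may affect the other outcomes in any way. Untreated outcomes follow the factor model

$$Y_k(0)=\mu_k+\gamma_k'U+\varepsilon_k,\qquad U\in\mathbb R^m,\tag{1}$$

normalized so that $E[U\mid T=0]=0$ and $\operatorname{Cov}(U\mid T=0)=I$. The dimension $m$ is unknown and unrestricted.

Put $\alpha=E[U\mid T=1]$. The estimand is $\tau=E[Y_0(1)-Y_0(0)\mid T=1]$, and the difference in means has bias $\gamma_0'\alpha$. For a binary treatment without covariates, the homoscedastic model of Zheng et al. (2022) has the form (1). There $\tau$ is the average treatment effect, and $|\alpha|^2=R^2/\{(1-R^2)\operatorname{Var}T\}$, where $R^2$ is their sensitivity parameter.

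Fix $K\ge2$. A random vector $Z$, not necessarily centered, is $K$-sub-Gaussian if $E\exp\{(v'Z)^2/K^2\}\le2$ for all unit vectors $v$. We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms.

**Assumption 1 (Units).** Given the choice of outcomes, units are independent and identically distributed within arms, and the arms are independent. In each arm, $U-E[U\mid T]$ is $K$-sub-Gaussian. Given $(U,T)$, the errors $\varepsilon_0,\dots,\varepsilon_q$ are independent, centered and $K$-sub-Gaussian. Also $\operatorname{Var}\{Y_0(1)\mid T=1\}\le K$.

The error laws may depend on $(U,T)$, so outcomes may be heteroscedastic or discrete. The *type* $\omega_k$ of outcome $k$ consists of $\mu_k$, $\gamma_k$ and the conditional law of $\varepsilon_k$.

**Assumption 2 (Sampled outcomes).** The types $\omega_1,\dots,\omega_q$ are i.i.d., and independent of the confounders, treatments and primary outcomes of the units. The matrix $\Lambda=E\gamma_1\gamma_1'$ is nonsingular, $\operatorname{tr}\Lambda\le1$, and $\Lambda^{-1/2}\gamma_1$ is $K$-sub-Gaussian.

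**Assumption 3 (Shared confounding).** The vectors $\alpha$ and $\gamma_0$ are fixed. They satisfy $|\alpha|\le K$, $|\gamma_0|\le1$ and $\gamma_0'\Lambda^{-1}\gamma_0\le M$, where $M\ge1$.

The last condition says that $\gamma_0=E[w\gamma_1]$ for some weight $w$ with $Ew^2\le M$. Thus whatever confounds the primary outcome leaves a trace in the population of outcomes. The vector $\gamma_0$ need not be near the span of the loadings actually sampled. Since $E\gamma_1'\Lambda^{-1}\gamma_1=m$ for every $\Lambda$, a typical loading vector satisfies the condition with $M$ of order $m$. We therefore call $M$ the effective number of confounders.

## 3 Causal Inference with Few Null Controls

### 3.1 The Minimax Error

Let $\mathcal R=\inf_{\hat\tau}\sup E(\hat\tau-\tau)^2$. The supremum is over all models satisfying Assumptions 1–3, and the expectation covers the sampling of both units and outcomes. Define

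$$N=\min(n,q),\qquad c_*=\min(n,c),\qquad \varrho=\frac{M}{N\log^2(1+c_*/\sqrt N)}.$$

Constants $C$, and those implied by $\lesssim$ and $\asymp$, depend only on $K$.

**Theorem 1.** *If $N^2\le Mn$, then $\mathcal R\asymp\min(1,\varrho)$. Along any sequence of values of $(n,q,c,M)$, whether or not $N^2\le Mn$, we have $\mathcal R\to0$ if and only if $\varrho\to0$.*

The condition $N^2\le Mn$ holds for all large $n$, and also whenever $N\le M$. With plentiful units, the rate is $M/c^2$ when $q\ge c^2$, and $M/(c\log^2c)$ when $q=c\ge2$. Outcomes with unknown effects therefore reduce the number of null controls needed almost to its square root.

**Corollary 1.1.** *Let $M\to\infty$. Uniform consistency requires both*

$$c/\sqrt M\to\infty\qquad\text{and}\qquad N\log^2M/M\to\infty.$$

*The first condition is sufficient if $N\ge M$. The second is sufficient if $c\ge M^{1/2+\delta}$ for a fixed $\delta>0$.*

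For comparison, take $\gamma_k\sim N(0,I/m)$ and $M=m$. On average, the span of $c\le m$ null control loadings captures a fraction $c/m$ of $|\gamma_0|^2$ and of $|\alpha|^2$. When $c=o(m)$, the null controls thus leave the width of the region in Theorem 2 of Zheng et al. (2022) asymptotically unchanged, even if all loadings are known. Yet the effect is consistently estimable with $c=m^{0.51}$ and $n=q=m/\log m$.

The two statements are compatible. The worst-case region lets $\alpha$ depend on the particular null controls that were drawn. Here $\alpha$ may depend on $\gamma_0$ and $\Lambda$ in any way, but not on that draw.

### 3.2 An Optimal Estimator

We seek weights $a_k$ such that $\sum_ka_k\gamma_k'\alpha$ is close to the primary bias. The weights are learned from control units, where treatment effects play no part. The terms $\gamma_k'\alpha$ can be measured only for null controls, but these are a random subsample, so the sum can be estimated as in a survey.

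Let $c\ge2$ and choose integers $1\le L\le J\le N/7$. Put $n_1=\lfloor n/7\rfloor$ and $s=\min(\lfloor c/2\rfloor,J)$. Let $d_k$ be the mean of $Y_k$ over the treated units minus its mean over $n_1$ controls. From disjoint pairs of the other controls, form three matrices $X^{(1)},X^{(2)},X^{(3)}$, each with $n_1$ rows. Each row is the difference within a pair divided by $\sqrt2$. Subscripts select columns, and $G(B)=(B'B+n_1I)^{-1}B'$ is the ridge regression operator.

Take disjoint sets $\mathcal C_1,\mathcal C_2$ of $s$ null controls. Enlarge $\mathcal C_2$ to a set of $2J$ secondary outcomes disjoint from $\mathcal C_1$. Shuffle this set uniformly at random, and call its two halves $A$ and $F$.

*Step 1: Remove the confounding visible in $\mathcal C_1$.* Set

$$v=G(X^{(1)}_{\mathcal C_1})'d_{\mathcal C_1},\qquad \tilde d_k=d_k-v'X^{(1)}_k.$$

*Step 2: Remove the strong factors.* For $k\in F\cup\{0\}$, set

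$$\theta_k=G(X^{(2)}_A)X^{(2)}_k,\qquad R_k=X^{(3)}_k-X^{(3)}_A\theta_k.$$

*Step 3: Correct for the weak factors.* For $k\in F$ and $1\le r<L$, set

$$p_{r,k}=\frac{J^r}{(n_1)_r(J)_r}\sum\ \prod_{t=1}^rR_{i_tk_{t-1}}R_{i_tk_t}.\tag{2}$$

Here $(x)_r$ is the falling factorial and $k_0=0$. The sum is over distinct rows $i_1,\dots,i_r$ and distinct $k_1,\dots,k_r\in F$ with $k_r=k$. With $\mathsf T_j$ the Chebyshev polynomial of degree $j$, define coefficients $b_r$ by

$$Q(x)=1-\sum_{r=1}^{L-1}b_rx^r=\frac{(-1)^{L-1}\,\mathsf T_{2L-1}(\sqrt{x/x_*})}{(2L-1)\sqrt{x/x_*}},$$

where $x_*\ge1$ is a sufficiently large constant depending on $K$. The weights are

$$a_k=\sum_{r=1}^{L-1}b_rp_{r,k}\quad(k\in F),\qquad a_A=\theta_0-\sum_{k\in F}a_k\theta_k.$$

*Step 4: Estimate the bias.* Compute

$$\hat\beta=v'X^{(1)}_0+\frac{2J}{s}\sum_{k\in\mathcal C_2}a_k\tilde d_k.$$

The estimator $\hat\tau$ is $d_0$ minus the projection of $\hat\beta$ onto $[-K,K]$.

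**Theorem 2.** *Under Assumptions 1–3,*

$$E(\hat\tau-\tau)^2\le\frac{CM}{JL^2}+C^L\,\frac{M+J^2/n}{s^2}.\tag{3}$$

*If Step 1 is omitted by setting $v=0$, the bound holds with $1/s^2$ replaced by $(\alpha'\Lambda\alpha+1/J)/s$.*

When $L=1$, Step 3 disappears and the estimator consists of two ridge regressions. This already attains the $\sqrt M$ threshold. Larger $L$ supplies the logarithmic gain. The number of null controls can be smaller still if the confounders have comparable strengths.

**Corollary 2.1.** *Suppose $\Lambda$ has condition number at most $\kappa$, and take $M=\|\Lambda^{-1}\|$. If $N^2\le Mn$, the estimator with $v=0$, $L=1$ and $J=\lfloor N/7\rfloor$ has mean squared error $\lesssim M/N+\kappa/c_*$.*

In this case, given enough units and outcomes, accuracy $\epsilon$ takes on the order of $\kappa/\epsilon^2$ null controls, however many confounders there are.

### 3.3 Limits of Any Adjustment

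**Theorem 3.** *For all $n,q,c$ and $M$, we have $\mathcal R\gtrsim\min(1,\varrho)$. This holds even if confounders, errors and loadings are Gaussian and all effects are constant across units.*

The hard models contain many weak confounders with random signed strengths. The bias depends on the first moment of those strengths, but the data reveal their signs only through odd moments of order at least three. Making about $\log(1+c_*/\sqrt N)$ of these moments vanish hides the sign of the bias. The models that rule out $c=O(\sqrt M)$ and $q=O(M/\log^2M)$ have $o(M)$ confounders. These two thresholds therefore remain necessary when $m\le M$ is known.

## 4 Discussion

A rank condition guarantees exact adjustment with a fixed list of null controls. We have shown that approximate adjustment with a sampled list needs much less. It remains possible when the confounders outnumber the outcomes, so that the factor model cannot be identified.

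The price is Assumption 2. Null controls are often chosen for substantive reasons and may differ systematically from other outcomes. If they are only i.i.d. among themselves, the results apply with $q=c$. Assumption 3 also matters, because a confounder that affects no outcome but the primary one still calls for a sensitivity analysis.

We have not optimized constants, which would be needed for practical confidence intervals. When $N^2>Mn$, we characterize consistency but do not determine the exact rate.

## A Theory

We use two standard bounds.

**Fact 1.** *Let $\Phi$ have $j$ independent $K_1$-sub-Gaussian rows.*

*(a) For a fixed matrix $H$ and $t\ge0$, with probability at least $1-2e^{-t^2}$,*

$$\|\Phi H\|\le CK_1\{\|H\|_F+(\sqrt j+t)\|H\|\}.$$

*(b) There is $C'=C'(K_1)$ such that, if the rows have second moment matrix $I$ and dimension at most $j/C'$, the least singular value of $\Phi$ is at least $\sqrt j/2$ with probability at least $1-2e^{-j/C'}$.*

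Part (b) follows from Theorem 5.39 of Vershynin (2012). For (a), Hsu et al. (2012) show that a centered $K_1$-sub-Gaussian vector $x$ satisfies $|H'x|\le CK_1(\|H\|_F+t\|H\|)$ with probability at least $1-e^{-t^2}$. Center the rows, which costs $CK_1\sqrt j\|H\|$. Then apply this bound to $x=\Phi'u$ for each $u$ in a $1/2$-net of the unit sphere with at most $5^j$ points.

### A.1 Proof of Theorem 2

In this section we write $n$ for $n_1$, which changes only constants. Each matrix of paired differences has entries $V_i'\gamma_k+e_{ik}$. The $V_i$ are independent, centered and sub-Gaussian, with covariance $I$. Given the confounders and types, the $e_{ik}$ are independent, centered and sub-Gaussian. Outcomes in $A\cup F$ are indexed by their positions after the shuffle.

The first lemma describes what ridge regression leaves behind.

**Lemma 1.** *Let $B=V\Gamma'+e$ be such a matrix, with $n$ rows and $j\le n$ secondary outcomes. Put*

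$$S=\big(V\Lambda^{1/2},\ \sqrt{n/j}\,I_n\big),\qquad \Xi=\begin{pmatrix}\Lambda^{1/2}&0\\0&0\end{pmatrix}-\begin{pmatrix}\Gamma'\\I_j\end{pmatrix}G(B)\,S.$$

*With probability at least $1-Ce^{-j/C}$,*

$$\|\Xi\|\lesssim j^{-1/2},\qquad\|\Xi\|_F\lesssim1,\qquad\|S'(BB'+nI)^{-1}S\|\lesssim1/j.$$

*Proof.* We may assume that $j$ is large and that $\Lambda$ is diagonal with decreasing entries. Write $\Gamma=Z\Lambda^{1/2}$ and $G=G(B)$. Subscript $1$ denotes the first $\min(m,\lfloor j/C'\rfloor)$ coordinates and subscript $2$ the rest. Since $\operatorname{tr}\Lambda\le1$, we have $\|\Lambda_2\|\lesssim1/j$.

By Fact 1, with the stated probability,

$$\|V_1^\dagger\|\lesssim n^{-1/2},\quad\|Z_1^\dagger\|\lesssim j^{-1/2},\quad\|\Gamma_2\|\lesssim1,\quad\|V_2\Lambda_2^{1/2}\|\lesssim\sqrt{n/j},\quad\|V_2\Gamma_2'+e\|\lesssim\sqrt n,$$

where $V_1$ and $Z_1$ have full column rank and $\dagger$ denotes the pseudoinverse. Put $B_1=V_1\Lambda_1^{1/2}Z_1'$, so that $\|B-B_1\|\lesssim\sqrt n$.

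The singular value decomposition of $B$ gives $\|G\|\le n^{-1/2}$, $\|BG\|\le1$, $\|GB\|\le1$ and $\|B-BGB\|\le\sqrt n$. Hence

$$\|B_1G\|+\|GB_1\|+\|(BB'+nI)^{-1/2}B_1\|\lesssim1,\qquad\|B_1-B_1GB_1\|\lesssim\sqrt n.$$

Now use $\Gamma_1'=V_1^\dagger B_1$ and $V_1\Lambda_1^{1/2}=B_1(Z_1^\dagger)'$, together with the bounds on the second blocks. This gives

$$\|\Gamma'G\|\lesssim n^{-1/2},\qquad\|GS\|\lesssim j^{-1/2},\qquad\|(BB'+nI)^{-1/2}S\|\lesssim j^{-1/2}.$$

These inequalities bound every block of $\Xi$ by $Cj^{-1/2}$, except the leading diagonal block. That block equals $V_1^\dagger(B_1-B_1GB_1)(Z_1^\dagger)'$, so it obeys the same bound. Finally, after $\Lambda_2^{1/2}$ is subtracted from its diagonal block, $\Xi$ has rank at most $2j$ and norm $\lesssim j^{-1/2}$. Thus $\|\Xi\|_F\lesssim1$. ∎

Apply Lemma 1 to $B=X^{(2)}_A$, with $j=J$. Let $\mathcal G$ be the event that its conclusions hold for $B$ and for each matrix obtained by deleting one column of $B$. Then $P(\mathcal G^c)\lesssim e^{-J/C}$. Let $\mathcal P$ be generated by $B$, the types in $A$, and the confounders underlying $X^{(2)}$. Define

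$$\Delta=\Big(\gamma_0-\sum_{k\in A\cup F}a_k\gamma_k,\ -a_A\Big)\in\mathbb R^{m+J},\qquad\bar\Delta=E[\Delta\mid\mathcal P].$$

Let $\Delta_1$ and $\bar\Delta_1$ be their first $m$ coordinates. Write $\Theta=C^L(M+J^2/n)$, where $C$ may increase from line to line.

**Lemma 2.** *The following hold.*

*(a) On $\mathcal G$, $|\bar\Delta_1|^2\lesssim M/(JL^2)$.*

*(b) On $\mathcal G$, $E[\{f'(\Delta-\bar\Delta)\}^2\mid\mathcal P]\le\Theta|\Xi'f|^2/J$ for every $f\in\mathbb R^{m+J}$.*

*(c) If $k\in A\cup F$ and $\zeta$ is a function of $\omega_k$ with $E\zeta^4\le1$, then $E[1_{\mathcal G}a_k^2\zeta^2]\le\Theta/J^2$.*

*Proof of (a).* Define

$$\phi_i=(V^{(3)}_i,\ e^{(3)}_{iA}),\qquad\psi_k=(\Lambda^{-1/2}\gamma_k,\ \sqrt{J/n}\,e^{(2)}_k),\qquad w=(\Lambda^{-1/2}\gamma_0,\ 0).$$

For $k\in F\cup\{0\}$ we have $\Xi\psi_k=(\gamma_k-\Gamma_A'\theta_k,-\theta_k)$. Therefore

$$R_{ik}=\phi_i'\Xi\psi_k+e^{(3)}_{ik},\qquad\Delta=\Xi\psi_0-\sum_{k\in F}a_k\Xi\psi_k.$$

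Let $\mathcal P^+$ be generated by $\mathcal P$ and $\psi_0$. Given $\mathcal P^+$, the $\phi_i$ and the $\psi_k$, $k\in F$, form two independent i.i.d. sub-Gaussian samples. Their second moment matrices $\Sigma_\phi,\Sigma_\psi$ are $\mathcal P$-measurable and have bounded norm. Both are block diagonal with first block $I_m$, and $\Sigma_\phi$ is diagonal.

Each error $e^{(3)}_{ik}$ with $k\in F\cup\{0\}$ occurs at most once in a term of (2), so it drops out of the expectation. With $\mathcal A=J\Xi\Sigma_\psi\Xi'\Sigma_\phi$, we obtain

$$E\Big[\sum_{k\in F}p_{r,k}\Xi\psi_k\,\Big|\,\mathcal P^+\Big]=\mathcal A^r\Xi\psi_0.$$

Hence $E[\Delta\mid\mathcal P^+]=Q(\mathcal A)\Xi\psi_0$ and $\bar\Delta=Q(\mathcal A)\Xi w$.

Put $H=\Sigma_\phi^{1/2}\Xi\Sigma_\psi^{1/2}$, and fix $x_*$ so that $J\|H\|^2\le x_*$ on $\mathcal G$. On $[0,x_*]$ we have $\sqrt x\,|Q(x)|\le\sqrt{x_*}/L$. Thus

$$|\bar\Delta_1|\le|\Sigma_\phi^{1/2}\bar\Delta|=|Q(JHH')Hw|\lesssim\frac{\sqrt M}{\sqrt J\,L}.$$

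*Proof of (b).* Let $\Phi$ have rows $\phi_i$. Let $\Psi$ have rows $\psi_k$ and $R$ have columns $R_k$, for $k\in F$. Fix $r<L$ and put

$$g=\Psi\Xi'f,\qquad\beta=|\Xi'f|,\qquad\varsigma=|\Xi\psi_0|+\sqrt{J/n},\qquad P=\sum_{k\in F}p_{r,k}g_k.$$

We will show that $\operatorname{Var}(P\mid\mathcal P^+)\le C^r\varsigma^2\beta^2$ on $\mathcal G$.

Write $Z\prec z$ if, on $\mathcal G$ and for each fixed $p$, the conditional $L^p$ norm of $Z$ is at most $C_p^rz$. By Hölder's inequality, a bounded number of such relations may be multiplied. Fact 1 gives $\|\Phi\Xi\|\prec\sqrt{n/J}$ and $\|\Psi\Xi'\|\prec1$. We also use two observations.

- Given $\Phi$, the confounders of the rows, $R_0$ and the other columns, $R_k$ is sub-Gaussian with constant $C(1+\|\Phi\Xi\|)$.
- Given $\Psi$ and the types, the rows of $R$ are independent and sub-Gaussian with constant $C(1+\|\Psi\Xi'\|)$.

By the second observation and Fact 1, $\|R\|/\sqrt n$ has $L^p$ norm at most $C(1+p/J)$ for every $p\ge1$. Since $r\le J$, all its powers up to $2r$ are $\prec1$.

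To handle distinctness in (2), color the rows independently and uniformly with $r$ colors, and give each color an independent random sign. Let $D_1$ be the diagonal matrix of the resulting row signs, and $\chi$ the product of the $r$ signs. Then

$$E\Big[\chi\prod_{t=1}^r(D_1)_{i_ti_t}\Big]=\frac{r!}{r^r}\,1\{i_1,\dots,i_r\text{ are distinct}\}.$$

Construct $D_2$ for the columns in the same way. Note that $(x)_r/x^r\ge r!/r^r\ge e^{-r}$ for $x\ge r$. So, at the cost of a factor $e^{4r}$, it suffices to bound unrestricted sums normalized by $n^{-r}$, with fixed sign matrices inserted. If an index is fixed at one position, we may still exclude it from the other positions, by setting that row or column to zero there.

The unrestricted sums are built from the vectors

$$x_t=(D_2R'D_1R/n)^{t-1}D_2R'D_1R_0/n,\qquad y_t=(D_2R'D_1R/n)^tD_2g.$$

Here $R_0=\Phi\Xi\psi_0+e^{(3)}_0$. We have $|\Phi\Xi\psi_0|\prec\sqrt n\,|\Xi\psi_0|$ and $|g|\prec\sqrt J\beta$. Conditioning on $R$ gives $|R'D_1e^{(3)}_0|\prec\sqrt{nJ}$. Therefore

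$$|x_t|\prec\varsigma,\qquad|y_t|\prec\sqrt J\beta,$$

and these bounds remain true when one row or column is set to zero.

*Terms through a column.* Up to sign, the terms with $k_t=k$ sum to

$$\frac{R_k'D_1Rx_{t-1}}n\cdot\frac{R_k'D_1Ry_{r-t-1}}n,$$

where $R$, $x$ and $y$ are computed without column $k$. For $t=1$ read $R_0$ in place of $Rx_0$. For $t=r$ the second factor is $g_k$. By the first observation, the two factors are $\prec\varsigma/\sqrt J$ and $\prec\beta$. The one piece that needs a separate argument occurs at $t=1$, where conditioning on $R_k$ gives $R_k'D_1e^{(3)}_0/n\prec n^{-1/2}\le\varsigma/\sqrt J$.

So the part of $P$ that involves column $k$ is $\prec\varsigma\beta/\sqrt J$. The first factor at $t=r$ also shows that

$$p_{r,k}\prec\varsigma/\sqrt J.\tag{4}$$

*Terms through a row.* Up to sign, the terms with $i_t=i$ sum to $(R_{i\cdot}x_{t-1})(R_{i\cdot}y_{r-t})/n$, with $x$ and $y$ computed without row $i$. For $t=1$ the first factor is $R_{i0}$. By the second observation, this is $\prec(\varsigma+1)\sqrt J\beta/n$. Since $\sqrt{J/n}\le\min(1,\varsigma)$, the part of $P$ that involves row $i$ is $\prec\varsigma\beta/\sqrt n$.

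Generate each $e^{(3)}_{ik}$ from its conditional law using an independent uniform variable attached to row $i$. Then $P$ is a function of $n+J$ conditionally independent blocks, one for each row and column. The Efron–Stein inequality bounds its variance by the sum of the second moments of the parts just considered. This sum is at most $C^r\varsigma^2\beta^2$, as claimed.

We have $\sum_r|b_r|\le C^L$ and $E[\varsigma^2\mid\mathcal P]\lesssim M/J+J/n$. This gives the bound in (b) for $\Delta-E[\Delta\mid\mathcal P^+]$. The remaining term is $f'Q(\mathcal A)\Xi(\psi_0-w)$. Its conditional second moment is

$$\lesssim(J/n)\,|Q(J\Xi'\Sigma_\phi\Xi\Sigma_\psi)\,\Xi'f|^2\le C^L(J/n)\beta^2,$$

which completes (b).

*Proof of (c).* For $k\in F$, apply the conditional Cauchy–Schwarz inequality and (4).

For $k\in A$, let $f$ be the coordinate vector with $f'\Delta=-a_k$. Since $\zeta$ is $\mathcal P$-measurable and $|\Xi'f|^2\lesssim1/J$, part (b) handles $f'(\Delta-\bar\Delta)$. It remains to show that $1_{\mathcal G}f'\mathcal A^r\Xi w$ has $L^4$ norm at most $C^{r+1}\sqrt M/J$ for $0\le r<L$.

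Let $B_-$ be $B$ without column $k$. Form $\Xi_-$ from $B_-$, using the same $S$ and inserting a zero row for $k$. Put $\Omega=S'(B_-B_-'+nI)^{-1}S$. Column $k$ of $B$ is $S\psi_k$, so the Sherman–Morrison formula gives

$$\Xi=\Xi_--\xi\eta',\qquad\xi=f+\Xi_-\psi_k,\qquad\eta=\frac{\Omega\psi_k}{1+\psi_k'\Omega\psi_k}.$$

Condition on the confounders and on the other columns and types, and suppose that $\Xi_-$ and $\Omega$ obey the bounds of Lemma 1. Then $\psi_k$ is sub-Gaussian, while $\Xi_-$, $\Omega$, $\Sigma_\psi$ and $\Sigma_\phi\Xi_-$ are fixed. For a fixed vector $x$, the following hold in every fixed $L^p$ norm:

$$|\xi|\lesssim1,\qquad|\eta'x|\lesssim|x|/J,\qquad|\xi'x|\lesssim|x|/\sqrt J\quad\text{if }f'x=0.$$

Since $|\xi|\ge1$, we also have $|\eta|\le\|\Xi-\Xi_-\|\lesssim J^{-1/2}$ on $\mathcal G$. Thus $1_{\mathcal G}|\xi\eta'x|$ has $L^4$ norm $\lesssim|x|/J$. So does $1_{\mathcal G}|\eta\xi'x|$ when $f'x=0$.

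The product $f'\mathcal A^r\Xi w$ contains $2r+1$ factors equal to $\Xi$ or $\Xi'$. It vanishes if all are replaced by $\Xi_-$ or $\Xi_-'$, because $f'\Xi_-=0$. Make the replacements one at a time, starting from the right. In each difference, $\xi\eta'$ or $\eta\xi'$ acts on a fixed vector. In the latter case that vector lies in the range of $\Sigma_\phi\Xi_-$, so it is orthogonal to $f$. The other $2r$ factors have norm $\lesssim J^{-1/2}$ and cancel the factor $J^r$ in $\mathcal A^r$. Each difference therefore has $L^4$ norm at most $C^{r+1}\sqrt M/J$ on $\mathcal G$, which proves (c). ∎

*Proof of Theorem 2.* Let $\bar U$ and $\bar\varepsilon_k$ be the differences in means of $U$ and $\varepsilon_k$ over the units used for $d_k$. Put

$$W=\bar U-V^{(1)\prime}v,\qquad\tilde\varepsilon_k=\bar\varepsilon_k-v'e^{(1)}_k.$$

For null controls, $\tilde d_k=\gamma_k'W+\tilde\varepsilon_k$. In this proof we use that formula to define $\tilde d_k$ for all $k\in A\cup F$, which does not change the estimator.

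Let $\Xi_1$ and $\mathcal G_1$ be the matrix and event of Lemma 1 for $X^{(1)}_{\mathcal C_1}$. With $\phi=(\bar U,\bar\varepsilon_{\mathcal C_1})$,

$$\Xi_1'\phi=\big(\Lambda^{1/2}W,\ -\sqrt{n/s}\,v\big).$$

Given $X^{(1)}_{\mathcal C_1}$, $V^{(1)}$ and the types, $\phi$ has mean $(\alpha,0)$ and covariance of norm $\lesssim1/n$. So on $\mathcal G_1$ the conditional means of $W'\Lambda W$ and $|v|^2$ are $\lesssim1/s$ and $\lesssim1/n$. With Fact 1 applied to $V^{(1)}H$, it follows for every fixed matrix $H$ that

$$E[1_{\mathcal G_1}|H'W|^2]\lesssim\|H\|^2+\|H\|_F^2/n.\tag{5}$$

The triple $(W,v,\mathcal G_1)$ is independent of the weights, $\mathcal P$ and the types in $A\cup F$, taken jointly. Decompose the error as

$$\hat\beta-\gamma_0'\alpha=\big\{\gamma_0'(\bar U-\alpha)+v'e^{(1)}_0\big\}+\Big\{\frac{2J}s\sum_{\mathcal C_2}a_k\tilde d_k-\sum_{A\cup F}a_k\tilde d_k\Big\}+\sum_{A\cup F}a_k\tilde\varepsilon_k-W'\Delta_1.$$

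We bound the second moment of each term on $\mathcal G\cap\mathcal G_1$.

1. The first term contributes $\lesssim1/n$.
2. The untreated secondary outcomes are exchangeable. So the positions of $\mathcal C_2$ after the shuffle form a uniform $s$-subset, independent of the shuffled array of untreated outcomes. By the variance formula for simple random sampling, the second term contributes at most $(2J/s)\sum_kE[1_{\mathcal G\cap\mathcal G_1}a_k^2\tilde d_k^2]$. Apply Lemma 2(c) conditionally on $(W,v)$, with $\zeta=1$ and with $\zeta$ proportional to $\gamma_k'W$. The contribution is
$$\lesssim\frac\Theta s\,E\big[1_{\mathcal G_1}(W'\Lambda W+|v|^2+1/n)\big]\lesssim\frac\Theta{s^2}.$$
3. The $\tilde\varepsilon_k$ are conditionally independent and centered, with variance $\lesssim|v|^2+1/n$. So the third term contributes $\lesssim\Theta/(Jn)$.
4. By Lemma 2(a), Lemma 2(b) with $f=(W,0)$, and (5), the last term contributes $\lesssim M/(JL^2)+\Theta/J^2$.

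Projection onto $[-K,K]$ cannot increase the error. It also bounds the error by $2K$ on the complement of $\mathcal G\cap\mathcal G_1$, which has probability $\lesssim e^{-s/C}$. Finally, $d_0$ has mean $\tau+\gamma_0'\alpha$ and variance $\lesssim1/n\le\Theta/J^2$. This proves (3).

If $v=0$, the event $\mathcal G_1$ is not needed, and $EW'\Lambda W\lesssim\alpha'\Lambda\alpha+1/n$. The same four bounds give the second assertion. ∎

### A.2 Proof of Theorem 3

Notation introduced in this section is local to it. We first construct the distribution of signed strengths.

**Lemma 3.** *For every odd $D$ there is a probability measure $\pi$ on $[-1/2,1/2]\setminus\{0\}$ under which*

$$E\sigma\ge\frac1{12D},\qquad E\sigma^2\le\frac{144}{D^2},\qquad E\sigma^r=0\quad\text{for odd }r\text{ with }3\le r\le D.$$

*Proof.* The polynomial $g(\sigma)=\{\mathsf T_D(\sigma)/(D\sigma)\}^2$ has $g(0)=1$ and $g'(0)=0$. It satisfies $0\le g\le2/(1+D^2\sigma^2)$ on $[-1,1]$. Let $f$ have degree at most $D$. Bernstein's inequality for $fg$, which has degree at most $3D$, gives

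$$|f'(0)|\le12D\sup_{|\sigma|\le1/2}\frac{|f(\sigma)|}{1+D^2\sigma^2}.$$

By the Hahn–Banach and Riesz theorems, there is a signed measure $\omega$ on $[-1/2,1/2]$ with $\int f\,d\omega=f'(0)$ for all such $f$, and with $\int(1+D^2\sigma^2)\,d|\omega|\le12D$. Replacing $\omega$ by its odd part preserves both properties.

The positive part $\omega_+$ then has no atom at zero. It satisfies $\int\sigma\,d\omega_+=1/2$ and $\int\sigma^2d\omega_+\le6/D$, and its odd moments of orders $3$ to $D$ vanish. Its mass is at most $6D$, and at least $D/24$ by Cauchy–Schwarz. Normalize $\omega_+$ to obtain $\pi$. ∎

Write $\pi_+=\pi$, and $\pi_-$ for its reflection. The next lemma shows that the sign of one weak confounder is nearly invisible.

Let $u$ be uniform on the unit sphere in $\mathbb R^d$, let $\sigma\sim\pi_\pm$ independently, and put $S_u=I-(1-\sigma)uu'$. Given $(u,\sigma)$, draw independently

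$$x_0\sim N(b\sigma u,S_u^2),\qquad x_1,\dots,x_\ell\sim N(0,S_u^2).$$

For $1\le i\le j$, where $j\le\ell$, let $t_i$ be $\nu u'x_i$ plus independent standard normal noise. Let $\mathcal L_\pm$ be the density of $(x,t)$ relative to the standard normal law $P_0$.

**Lemma 4.** *Let $d=C_1\ell$ for a sufficiently large absolute integer $C_1$. Suppose $b^4\le\ell$, $0\le\nu\le1/2$ and $j\nu^4\le1$. Then*

$$E_0(\mathcal L_+-\mathcal L_-)^2\lesssim2^{-D}b^2j\nu^2/\ell+e^{-\ell}.\tag{6}$$

*Suppose instead that $x_0$ is seen only through $c$ pairs $(g_k,\ \vartheta g_k'x_0+z_k)$, with all $g_k$ and $z_k$ independent and standard normal. Then the bound for the resulting likelihood ratios improves by the factor $\min(1,c\vartheta^2)$.*

*Proof.* Take two parameter values $(\sigma,u)$ and $(\tilde\sigma,\tilde u)$, and put $h=u'\tilde u$. For centered Gaussian laws with covariances $I+A$ and $I+\tilde A$ strictly between $0$ and $2I$, the likelihood ratios have inner product $\det(I-A\tilde A)^{-1/2}$ in $L^2(P_0)$. For a single $x_i$, and for a pair $(x_i,t_i)$, this determinant is respectively

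$$\Phi_0=1-(1-\sigma^2)(1-\tilde\sigma^2)h^2,\qquad\Phi=\Phi_0-\sigma^2\tilde\sigma^2\{2\nu^2h+\nu^4(1-h^2)\}.$$

For $x_0$, completing the square gives the inner product

$$\Psi=\Phi_0^{-1/2}\exp\left[\frac{b^2}{2\Phi_0}\Big\{2\sigma\tilde\sigma h-(\sigma^2+\tilde\sigma^2-2\sigma^2\tilde\sigma^2)h^2\Big\}\right].$$

With $\mu=\pi_+-\pi_-$, the left side of (6) is therefore

$$\iint E_h\big[\Psi\,\Phi^{-j/2}\,\Phi_0^{-(\ell-j)/2}\big]\,d\mu(\sigma)\,d\mu(\tilde\sigma).$$

Here $h$ is symmetric, with density at most $C\sqrt d\,(1-h^2)^{(d-3)/2}$.

*Large $h$.* Let $|h|>1/4$ and put $y=|\sigma\tilde\sigma|\le1/4$. We have

$$\Phi_0=1-h^2+h^2(\sigma^2+\tilde\sigma^2-y^2),\qquad\sigma^2+\tilde\sigma^2-y^2\ge\max(y,7y^2).$$

Thus $\Phi_0\ge\max(1-h^2,y)$, which gives $\Psi\le e^{b^2}(1-h^2)^{-1/2}$. Since $\nu^2\le|h|$, we also get $\Phi\ge\frac{15}{16}(1-h^2)$. This range of $h$ contributes

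$$\lesssim\sqrt d\,e^{b^2}(15/16)^{(d-4-2\ell)/2}\lesssim e^{-\ell}$$

when $C_1$ is large.

*Small $h$.* Let $|h|\le1/4$. Because $\mu$ is odd, we may replace $\Psi$ by its odd part in $\sigma$. This replaces $\exp(b^2\sigma\tilde\sigma h/\Phi_0)$ by the corresponding hyperbolic sine. The result is odd in $h$, so we may also replace $\Phi^{-j/2}$ by its odd part in $h$. For fixed $\tilde\sigma$, call the resulting truncated expectation $F(\sigma)$.

The first odd part is divisible by $\sigma$ and the second by $\sigma^2$. So $F$ is odd and has no linear term.

Now let $\sigma$ be complex with $|\sigma|\le1$. Both $\Phi$ and $\Phi_0$ lie within $\min\{1/2,\ C(h^2+\nu^4)\}$ of $1$, so $F$ is analytic. The two odd parts are bounded in modulus by

$$Cb^2|h|\,e^{Cb^2|h|}\qquad\text{and}\qquad Cj\nu^2|h|\,e^{Cj(h^2+\nu^4)}.$$

Using $b^2|h|\le\ell h^2+1$ and taking $C_1$ large, we obtain

$$|F(\sigma)|\lesssim b^2j\nu^2\,E[h^2e^{C\ell h^2}]\lesssim b^2j\nu^2/\ell.$$

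By Lemma 3, $\mu$ annihilates the Taylor polynomial of $F$ of degree $D$. Cauchy's estimate bounds the remainder on $[-1/2,1/2]$ by $2^{-D}\sup_{|\sigma|\le1}|F|$. This proves (6).

*Partial observation.* The new difference of likelihood ratios is the conditional expectation of $\mathcal L_+-\mathcal L_-$ given the observations. Reflecting $\sigma$ has the same effect as reflecting $x_0$, so $\mathcal L_+-\mathcal L_-$ is odd in $x_0$. Fix the other variables, and let $f_r$, $r\ge1$, be its normalized Hermite coefficient tensors in $x_0$.

Given the $g_k$, two independent posterior draws of $x_0$ under $P_0$ are standard normal with cross-covariance $H=I-(I+\vartheta^2\sum_kg_kg_k')^{-1}$. By Mehler's formula, the conditional expectation has squared norm $\sum_{r\ge1}\langle f_r,H^{\otimes r}f_r\rangle$. The claim follows from $H^{\otimes r}\preceq H\otimes I^{\otimes(r-1)}$ and $EH\preceq\min(1,c\vartheta^2)I$. ∎

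*Proof of Theorem 3.* Take $U\mid T\sim N(T\alpha,I)$, standard normal errors, $\mu_k=0$, and $\gamma_k\sim N(0,\Lambda)$ for $k\ge1$. For $k=0$ and $k>c$, let the treatment effect be $-\gamma_k'\alpha$. Then $\tau=-\gamma_0'\alpha$, and the data are

$$Y_{ik}=V_i'\gamma_k+\varepsilon_{ik}+T_i\,1\{1\le k\le c\}\,\gamma_k'\alpha,\qquad i\le2n,$$

with $V_i$ independent and standard normal. The minimax risk does not increase with $n$ or $q$, so we may assume that $N$ exceeds any given constant.

We use the standard reduction to testing. Suppose two priors, indexed by $\pm$, each give probability at least $0.9$ to parameters that satisfy Assumption 3 and $\pm\gamma_0'\alpha\ge\delta_0$. If the two marginal laws of the data are within $1/2$ in total variation, then $\mathcal R\gtrsim\delta_0^2$.

*Masking the null controls.* Include a block of $m_0=C_0c$ coordinates on which $\gamma_0=0$, $\Lambda=I/(2m_0)$, and $\alpha$ has prior $N(0,I/(100m_0))$. This block of $\alpha$ has norm at most $1$ with probability at least $0.99$.

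Given its loadings, the block adds a centered Gaussian vector to $(\gamma_k'\alpha)_{k=1}^c$. For large $C_0$, Fact 1(b) shows that with probability at least $0.99$ its covariance is at least $(\kappa_0/c)I$, where $\kappa_0=1/(800C_0)$. On that event the vector is the sum of a $N(0,\kappa_0I/c)$ vector and an independent remainder. So, at a cost of $0.01$ in total variation, it suffices to compare the laws of

$$(V_i'\gamma_k)_{i\le2n,\,1\le k\le q},\qquad(V_i'\gamma_0+\varepsilon_{i0})_{i\le2n},\qquad\big(\gamma_k'\alpha+\sqrt{\kappa_0/c}\,z_k\big)_{1\le k\le c}.\tag{7}$$

Here the $z_k$ are standard normal, and all vectors now refer to the remaining coordinates. On these we keep $\operatorname{tr}\Lambda\le1/2$.

*Case 1: $c_*\le\sqrt N$.* Here $c_*=c$ and $\varrho\asymp M/c^2$. Use one coordinate, with $\Lambda=\kappa_0/(16c^2)$, $\gamma_0^2=\min(1,M\Lambda)$, $\gamma_0>0$ and $\alpha=\pm1$. Even with the loadings revealed, the Kullback–Leibler divergence in (7) is $1/8$. By Pinsker's inequality, $\mathcal R\gtrsim\min(1,M/c^2)$. This bound is in fact valid for every $c$.

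*Case 2: $c_*>\sqrt N$.* Put $\ell=\min(2n,q)\asymp N$, $d=C_1\ell$ and $m_1=\ell+d-1$. Let $D$ be the least odd integer exceeding $C_2\log(1+c_*/\sqrt N)$, where $C_2$ is chosen below. Let $\iota\in\mathbb R^{m_1}$ be the indicator vector of the first $\ell$ coordinates. Draw independently

$$\sigma_1,\dots,\sigma_\ell\sim\pi_\pm,\qquad g_0\sim N(D\iota,I),\qquad V_0\sim N(\iota,I).$$

With $S=\operatorname{diag}(\sigma_1,\dots,\sigma_\ell,1,\dots,1)$, set

$$\Lambda=\frac{S^2}{2m_1},\qquad\gamma_0=\frac{\delta Sg_0}{\sqrt\ell},\qquad\alpha=\frac{\kappa V_0}{\sqrt\ell},\qquad\delta^2=\kappa^2\min\Big(1,\frac M{\ell D^2}\Big).$$

By Lemma 3, the prior means of $|\gamma_0|^2$, $|\alpha|^2$ and $\gamma_0'\Lambda^{-1}\gamma_0/M$ are all $\lesssim\kappa^2$. Fix $\kappa\le1$ so small that all three quantities are at most $1$ with probability at least $0.99$. Moreover, $\pm\gamma_0'\alpha$ has mean at least $\delta\kappa/12$ and variance $\lesssim\delta^2\kappa^2/\ell$. For large $N$ the priors are therefore separated with $\delta_0=\delta\kappa/24$, and $\delta_0^2\asymp\min(1,\varrho)$.

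It remains to bound the total variation. Write $\gamma_k=Sg_k/\sqrt{2m_1}$, with $g_k$ standard normal. Then (7) is equivalent to observing

$$V_i'Sg_k,\qquad\frac\delta{\sqrt\ell}V_i'Sg_0+\varepsilon_{i0},\qquad\vartheta V_0'Sg_k+z_k,\tag{8}$$

over the same ranges of indices, where $\vartheta^2=\kappa^2c/(2m_1\ell\kappa_0)\lesssim c/\ell^2$.

Change the laws of $\sigma_1,\dots,\sigma_\ell$ from $\pi_+$ to $\pi_-$ one at a time. At each change, the other $\ell-1$ random strengths contribute an independent additive term to (8), with the same law before and after. Dropping that term cannot reduce the distance.

What remains has dimension $d$, and its law is unchanged by rotating all vectors together. We may thus take $S=S_u$, $g_0=Du+\tilde g$ and $V_0=u+\tilde V$. Here $u$ is uniform, and $\tilde g,\tilde V$ are independent standard normal vectors. There are two possibilities.

- If $\ell=q$, put $x_k=S_ug_k$ for $0\le k\le q$. Using independent $V_i$, $\tilde V$ and $\varepsilon_{i0}$, we can generate (8) from the observations of Lemma 4 with $b=D$, $j=c$ and $\nu=\vartheta$. In this case $c\le2c_*$.
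- If $\ell=2n$, put $x_i=S_uV_i$ for $0\le i\le2n$. Using the $g_k$ and $\tilde g$, we can generate (8) from the partial observations of Lemma 4 with $b=1$, $j=\ell$ and $\nu=\delta D/\sqrt\ell$. In this case $\min(1,c\vartheta^2)\lesssim c_*^2/\ell^2$.

Since $D\lesssim\log N$, the conditions of Lemma 4 hold for large $N$. In both cases the squared total variation for one change is $\lesssim2^{-D}D^2c_*^2/\ell^3+e^{-\ell}$, with a constant that does not depend on $C_2$. Summing the $\ell$ distances gives a total of

$$\lesssim2^{-D/2}D\,c_*/\sqrt N+\ell e^{-\ell/2}.$$

This is below $1/4$ if we take first $C_2$ and then $N$ large. ∎

### A.3 Proof of Theorem 1 and Corollaries 1.1 and 2.1

*Proof of Theorem 1.* Theorem 3 gives the lower bound and the necessity of $\varrho\to0$. For the upper bound, the unadjusted difference in means always has bounded risk. Since $\varrho\ge M/c_*^2$, we may therefore assume that $c_*$ is large.

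Suppose $N^2\le Mn$, and take $J=\lfloor N/7\rfloor$. Then $s\asymp c_*$, and (3) is

$$\lesssim\frac M{NL^2}+\frac{C^LM}{c_*^2}.$$

If $c_*\le\sqrt N$, the choice $L=1$ gives $M/c_*^2\asymp\varrho$. Otherwise take $L=\max\{1,\lfloor\log(c_*/\sqrt N)/\log C\rfloor\}$, with $C\ge e$. The first term is then $\asymp\varrho$. The second is $\lesssim(M/N)(\sqrt N/c_*)\lesssim\varrho$.

It remains to prove consistency when $\varrho\to0$ and $N^2>Mn$. In this case $N>M$ and $c_*/\sqrt M\to\infty$. Take $J=\lfloor\min(N,c_*\sqrt M)/7\rfloor$. Then $s\asymp c_*$ and $M\lesssim J\le n$, so (3) is

$$\lesssim L^{-2}+C^L\sqrt M/c_*.$$

This tends to zero if $L$ grows slowly enough. ∎

*Proof of Corollary 1.1.* Necessity follows from

$$N\log^2(1+c_*/\sqrt N)\le\min\{c^2,\ N\log^2(1+\sqrt N)\}.$$

For sufficiency, the left side increases in $N$ for fixed $c_*$. With $N_0=\min(N,M)$, this gives

$$1/\varrho\ge(N_0/M)\log^2(1+c_*/\sqrt M).$$

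Since $c_*=\min(c,N)$, the right side diverges under either set of conditions. ∎

*Proof of Corollary 2.1.* We have $M\alpha'\Lambda\alpha\le K^2\kappa$, $J^2/n\le M$ and $s\asymp c_*$. Substitute these in the second assertion of Theorem 2. ∎
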